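\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[$k$-nearly uniformly convex renormings]
{An isomorphic characterization of $k$-nearly uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space is $k$-nearly uniformly convex ($k$-NUC) if to each $\ep>0$ there corresponds $\delta>0$ such that any $\ep$-separated sequence in the unit ball has $k$ terms whose average has norm at most $1-\delta$. We prove that a separable space $X$ is isomorphic to a $k$-NUC space for some $k$ if and only if $X$ is reflexive, $X^*$ has Szlenk index at most $\omega$, and $X$ has the uniform weak Banach--Saks property. For each fixed $k$, we give a criterion for the existence of equivalent $k$-NUC and $k$-$\beta$ norms and determine the attainable power types. Separability cannot be omitted: we construct a space which has no equivalent $k$-NUC norm for any $k$, although each of its separable subspaces has an equivalent $2$-NUC norm.
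\end{abstract}

\maketitle

Nearly uniformly convex (NUC) spaces go back to R.\ Huff \cite{H}. They are the reflexive spaces in which, given $\ep>0$, one can find $\delta>0$ such that the weak limit of any weakly convergent $\ep$-separated sequence in the unit ball has norm at most $1-\delta$. D.\ Kutzarova \cite{K} introduced a scale of stronger properties. For $k\geq2$, a space is \emph{$k$-NUC} if, given $\ep>0$, one can find $\delta>0$ such that each $\ep$-separated sequence $(x_n)$ in the unit ball satisfies
\[ \|x_{n_1}+\dots+x_{n_k}\|\leq k(1-\delta) \]
for some $n_1<\dots<n_k$. For $k\geq1$, it is \emph{$k$-$\beta$} if instead, for each such sequence and each $x$ in the unit ball, some choice of indices gives
\[ \|x+x_{n_1}+\dots+x_{n_k}\|\leq (k+1)(1-\delta). \]
Any of these properties is of \emph{power type $q$} if one can take $\delta=c\ep^q$ with a constant $c>0$. There are implications
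\[ 1\text{-}\beta\implies 2\text{-NUC}\implies 2\text{-}\beta\implies 3\text{-NUC}\implies\cdots\implies\text{NUC}, \]
and the first term is the property $(\beta)$ of S.\ Rolewicz \cite{R,K}.

The two ends of this scale are understood up to isomorphism. By the work of H.\ Knaust, E.\ Odell and Th.\ Schlumprecht \cite{KOS}, a separable reflexive space $X$ has an equivalent NUC norm precisely when the Szlenk index $\Sz(X^*)$ is at most $\omega$, and the norm can then be chosen of power type $q$ for some $q\in(1,\infty)$. An equivalent norm with $(\beta)$ exists precisely when $\Sz(X)\leq\omega$ as well; this originates in papers of Kutzarova \cite{K1} and S.\ Prus \cite{P}. Both statements hold without separability, and both isomorphic properties are determined by separable subspaces; see \cite{DKLR}. In between, Kutzarova and D.\ H.\ Leung \cite{KL} used a space of W.\ Schachermayer \cite{Sch} and a variant of it to show that $1$-$\beta$, $2$-NUC and $2$-$\beta$ give three different isomorphic classes. This raises the question of which spaces can be renormed to have the intermediate properties.

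Here we answer the question for separable spaces. Some $k$-NUC renorming exists exactly when the space is isomorphic to a NUC space and has the uniform weak Banach--Saks property (Theorem \ref{some}). For a prescribed $k$, the problem reduces to a single inequality for weakly null sequences, and the attainable power types are those of the NUC renormings (Theorem \ref{fixed}). In particular, every level of the scale has an analogue of G.\ Pisier's theorem \cite{Pi} on power type moduli. We then show that, unlike the two ends of the scale, none of the intermediate isomorphic classes is determined by separable subspaces (Theorem \ref{nonsep}).

All spaces are real. Following J.\ R.\ Partington \cite{Pa}, a norm has property $(A_k)$ if there is $\theta<1$ such that every weakly null sequence $(y_n)$ in the unit ball satisfies $\|y_{n_1}+\dots+y_{n_k}\|\leq\theta k$ for some $n_1<\dots<n_k$. Say that it has $(B_k)$ if there is $\theta<1$ such that, for every such sequence and every $w$ in the unit ball, $\|w+y_{n_1}+\dots+y_{n_k}\|\leq\theta(k+1)$ for some $n_1<\dots<n_k$. We treat $k$-NUC and $k$-$\beta$ together. In the \emph{NUC case}, $k\geq2$ and the index $i$ runs over $\{1,\dots,k\}$. In the \emph{$\beta$ case}, $k\geq1$ and $i$ runs over $\{0,\dots,k\}$. Let $r\geq2$ be the number of indices, and write $\Av$ for the average over them. Fix $1<q<\infty$ and put $\kappa=(1-1/r)^{q-1}<1$. The first part of the next lemma is H\"older's inequality, and the second follows from strict convexity and compactness.

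\begin{lem}\label{scalar}
Let $b_i\geq0$ and $0\leq b\leq\Av b_i$.
\begin{enumerate}
\item[(a)] If some $b_i$ vanishes, then $b^q\leq\kappa\Av b_i^q$.
\item[(b)] Given $\eta>0$, there is $c=c(\eta,q,r)>0$ such that, if $\max b_i\leq3$ and $\Av b_i^q-b^q<c$, then $\max b_i\leq b+\eta$.
\end{enumerate}
\end{lem}

Suppose that $Z$ has a finite-dimensional decomposition (FDD). For an interval $E\subseteq\N$, let $Ez$ be the corresponding projection of $z\in Z$. A \emph{partition} is a finite sequence of nonempty intervals $E_1<\dots<E_m$ with union $\N$.

\begin{prop}\label{embed}
Suppose that a separable space $X$ has an equivalent NUC norm of power type $q$ and an equivalent norm with $(A_k)$, respectively $(B_k)$. Then $X$ can be identified isomorphically with a subspace of a reflexive space $(Z,\|\cdot\|)$ with an FDD such that
\begin{equation}\label{lower}
\sum_l\|E_lz\|^q\leq\|z\|^q
\end{equation}
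for all $z\in Z$ and all partitions, and such that the following holds for some $\theta\in(0,1)$. Let $(y_n)$ be a block sequence in the unit ball of $Z$ with $\dist(y_n,X)\to0$, and let $w\in Z$ be finitely supported. Then, along a subsequence, all $n_1<\dots<n_k$ satisfy
\begin{equation}\label{upper}
\Big\|\sum_{i=1}^ky_{n_i}\Big\|\leq\theta k,\quad\text{respectively}\quad
\Big\|w+\sum_{i=1}^ky_{n_i}\Big\|\leq\theta(k+1)+(\|w\|-1)^+.
\end{equation}
\end{prop}

\begin{proof}
First give $X$ its NUC norm, with $\delta=c_0\ep^q$. Let $(y_n)$ be normalized and weakly null, let $x\in X$ and $a\neq0$, and let $\rho>\liminf\|x+ay_n\|$. A subsequence of $(x+ay_n)/\rho$ lies in the unit ball and is $|a|/(2\rho)$-separated. Hence $(\|x\|/\rho)^q\leq1-c_0(|a|/2\rho)^q$. With $c_1=2^{-q}c_0$, this gives
\[ \liminf\|x+ay_n\|^q\geq\|x\|^q+c_1|a|^q. \]
By compactness, any normalized weakly null tree therefore has a branch $(e_j)$ such that $\|x+ae_j\|^q\geq(1-2^{-j})(\|x\|^q+c_1|a|^q)$ for all $j$, all scalars $a$ and all $x$ in the span of $e_1,\dots,e_{j-1}$. This branch has a lower $\ell^q$-estimate with a constant independent of the tree. Odell and Schlumprecht \cite[Theorem 2.1]{OS} proved that a separable reflexive space with this tree property embeds isomorphically into a reflexive space $Z$ with an FDD whose block sequences satisfy a uniform lower $\ell^q$-estimate. Regard $X$ as a subspace of $Z$, and let $B$ be the unit ball of $Z$.

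Let $K\subseteq X$ be the unit ball of the norm with $(A_k)$ or $(B_k)$, and let $\theta_0\in[1/2,1)$ be a constant for that property. Choose $\gamma>0$ with $\theta_1=(1+\gamma)\theta_0<1$, and then $\rho>0$ with $X\cap\rho B\subseteq\gamma K$. Let $|\cdot|$ be the norm on $Z$ with unit ball $K+\rho B$. This ball meets $X$ in a subset of $(1+\gamma)K$. Thus, in the NUC case, $(X,|\cdot|)$ has $(A_k)$ with constant $\theta_1$. In the $\beta$ case, if $w\in K+\rho B$ and $(y_n)\subseteq X$ is weakly null with $|y_n|\leq1$, then for suitable indices
\[ w+\sum_{i=1}^k y_{n_i}\in\theta_1(k+1)K+\rho B\subseteq\theta_1(k+1)(K+\rho B). \]
Bounded block sequences in $Z$ are weakly null. So, after replacing $\theta_1$ by some $\theta_2\in(\theta_1,1)$, these estimates hold for block sequences with $|y_n|\leq1$ and $\dist(y_n,X)\to0$.

As in \cite{OS}, define $\|z\|^q=\sup\sum_l|E_lz|^q$, the supremum being over all partitions. This is an equivalent norm which dominates $|\cdot|$ and satisfies (\ref{lower}). Let $z=\Av v_i$, where the $v_i$ are successive finitely supported vectors with $\|v_i\|\leq1$, and take a partition attaining $\|z\|$. At most one of its intervals, say $E$, meets the supports of both the first and the last $v_i$. If there is none, Lemma \ref{scalar}(a) gives $\|z\|^q\leq\kappa$. Otherwise put $a=|Ez|$. Applying Lemma \ref{scalar}(a) to the other intervals, we get
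\[ \|z\|^q\leq a^q+\kappa(1-\Av|Ev_i|^q)\leq\kappa+(1-\kappa)a^q. \]
Since $\|z\|\leq1$, the parts of $z$ before and after $E$ have $|\cdot|$-norm at most $(1-a^q)^{1/q}$. Hence $|z|\geq a-2(1-a^q)^{1/q}$. Consequently there is $\theta<1$, depending only on $\theta_2$, $q$ and $r$, such that $|z|\leq\theta_2$ implies $\|z\|\leq\theta$.

When $\|w\|\leq1$, it follows that every subsequence of $(y_n)$ contains a $k$-tuple satisfying (\ref{upper}). Ramsey's theorem yields a subsequence in which all $k$-tuples do so. When $\|w\|>1$, apply this to $w/\|w\|$ and use the triangle inequality.
\end{proof}

Keep $Z$ and $\theta$ as above, and note that interval projections are contractions by (\ref{lower}). Put $\lambda=(1+\theta)/2$. For a partition $(E_l)_{l=1}^m$, define
\[ s_l(z)=\sum_{j=l}^m\lambda^{j-l}\|E_jz\|,\qquad\text{so that}\qquad s_l(z)=\|E_lz\|+\lambda s_{l+1}(z), \]
where $s_{m+1}=0$. The new norm is
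\[ \tn{z}=\sup\Big(\sum_ls_l(z)^q\Big)^{1/q}, \]
with the supremum over all partitions. By (\ref{lower}) and Minkowski's inequality, $\|z\|\leq\tn{z}\leq\|z\|/(1-\lambda)$. The purpose of the weights is that a far out vector, placed in an interval of its own, still contributes $\lambda$ times its norm to the preceding term. This is more than an average of $k$ such vectors can contribute by staying in the preceding interval.

\begin{prop}\label{gain}
There is $c=c(k,q,\theta)>0$ with the following property. Let $x,x'\in Z$ be supported in $[1,N]$, and let $y_1,\dots,y_k$ be successive blocks of $\|\cdot\|$-norm one supported after $N$. Assume that they satisfy (\ref{upper}), in the $\beta$ case for all $w=E(x'+kx)$ with $E$ an interval. Put $v_i=x+y_i$ for $1\leq i\leq k$, and $v_0=x'$ in the $\beta$ case. Then
\[ \tn{\Av v_i}^q\leq\Av\tn{v_i}^q-c. \]
\end{prop}

\begin{proof}
Choose $\eta>0$ with $\theta+2\eta\leq\lambda$ and $\eta^q\leq(1-\lambda^q)/4$. Let $z=\Av v_i$, and fix a partition $(E_l)_{l=1}^m$ attaining $\tn{z}$. The numbers
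\[ d_l=\Av s_l(v_i)^q-s_l(z)^q,\qquad e_i=\tn{v_i}^q-\sum_ls_l(v_i)^q \]
are nonnegative, and
\[ D:=\Av\tn{v_i}^q-\tn{z}^q=\sum_ld_l+\Av e_i. \]
We suppose that $D<c$, and obtain a contradiction when $c$ is small enough in terms of $k$, $q$ and $\theta$.

Let $E_j$ be the interval containing $N$, and put $F=E_j\cap[1,N]$. In the NUC case, let $E_h$ be the interval containing $\max\supp y_1$. In the $\beta$ case, let $h=j$ and $a=\|Fx'\|+k\|Fx\|$. For $l>h$, the seminorm $s_l$ vanishes at the first of the $v_i$. Thus $d_l\geq(1-\kappa)\Av s_l(v_i)^q$ by Lemma \ref{scalar}(a). If $c\leq(1-\kappa)\eta^q/r$, then for $v=z$ and for each $v=v_i$,
\begin{equation}\label{tail}
\sum_{l>h}s_l(v)^q\leq\eta^q,\qquad\text{and hence}\qquad s_h(v)\leq\|E_hv\|+\eta.
\end{equation}

\medskip
\noindent\underline{Claim}. In the NUC case $h=j$, and in the $\beta$ case $a>1$.
\medskip

Suppose not. Then (\ref{upper}) gives $\|E_hz\|\leq\theta$; in the $\beta$ case, use $w=F(x'+kx)$, which has norm at most $a\leq1$. Also $\|E_hv_i\|\leq2$ for all $i$, so $s_h(v_i)\leq3$. Since $d_h<c$, Lemma \ref{scalar}(b) and (\ref{tail}) show that, for small $c$,
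\[ s_h(v_k)\leq s_h(z)+\eta\leq\theta+2\eta\leq\lambda. \]
Merge $E_h,\dots,E_m$ into one interval. It contains $\supp y_k$, so the new value of $s_h(v_k)$ is at least $1$, and none of the values $s_l(v_k)$, $l<h$, decreases. By (\ref{tail}), $e_k\geq1-\lambda^q-\eta^q\geq(1-\lambda^q)/2$. This contradicts $e_k\leq rD<rc$ when $c$ is small, and the claim follows.

\medskip
Now let $s'_l$ be the seminorms belonging to the partition $E_1,\dots,E_{j-1}$, $F$, $(N,\infty)$. In the NUC case, (\ref{upper}) and (\ref{tail}) give
\[ s_j(z)\leq\|Fx\|+\theta+\eta\leq\|Fx\|+\lambda=\Av s'_j(v_i). \]
In the $\beta$ case, they give
\[ (k+1)s_j(z)\leq\theta(k+1)+a-1+(k+1)\eta\leq a+k\lambda=\sum_{i=0}^ks'_j(v_i). \]
In both cases $s_j(z)\leq\Av s'_j(v_i)$. Downward induction yields $s_l(z)\leq\Av s'_l(v_i)$ for all $l\leq j$. Since $\Av s'_{j+1}(v_i)^q=k/r\geq1/2$, we conclude that
\[ \tn{z}^q\leq\sum_{l\leq j}\Av s'_l(v_i)^q+\eta^q\leq\Av\tn{v_i}^q-\frac12+\eta^q. \]
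So $D\geq1/4$, which is impossible for $c\leq1/4$.
\end{proof}

\begin{thm}\label{fixed}
Let $X$ be separable and $1<q<\infty$. Then $X$ has an equivalent $k$-NUC, respectively $k$-$\beta$, norm of power type $q$ if and only if it has an equivalent NUC norm of power type $q$ and an equivalent norm with $(A_k)$, respectively $(B_k)$.

Moreover, $X$ has an equivalent $k$-NUC, respectively $k$-$\beta$, norm if and only if it is reflexive, $\Sz(X^*)\leq\omega$, and it has an equivalent norm with $(A_k)$, respectively $(B_k)$. The norm can then be chosen of power type.
\end{thm}

\begin{proof}
Suppose that the norm is $k$-NUC or $k$-$\beta$; in particular, $X$ is reflexive. Let an $\ep$-separated sequence in the unit ball converge weakly to $x$. Apply the definition to its tails, taking $x$ as the extra vector in the $\beta$ case. The resulting averages converge weakly to $x$, so the norm is NUC with the same $\delta$. A weakly null sequence in the unit ball has either a subsequence bounded by $1/2$ or a $1/2$-separated subsequence. Hence the norm has $(A_k)$, respectively $(B_k)$. Together with \cite{KOS}, this proves necessity in both statements.

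For sufficiency in the first statement, restrict $\tn{\cdot}$ to $X$. Let $x'$ and $(x_n)$ lie in its unit ball, with $(x_n)$ $\ep$-separated for this norm. Pass to a subsequence such that $x_n\to x$ weakly, $\|x_n-x\|\to t$, and $\|x_n-x-ty_n\|\to0$ for some normalized block sequence $(y_n)$. Here $t\geq(1-\lambda)\ep/2$ and $\dist(y_n,X)\to0$. Fix $N$, and consider the truncations of $x/t$ and $x'/t$ to $[1,N]$. Only finitely many vectors $w$ occur in the hypothesis of Proposition \ref{gain}. By Proposition \ref{embed}, that hypothesis holds for $k$-tuples $(y_{n_i})$ with $n_1$ arbitrarily large. Letting first $n_1$ and then $N$ tend to infinity, we obtain
\[ \inf_{n_1<\dots<n_k}\tn{\Av x_{n_i}}^q\leq1-ct^q, \]
where $x_{n_0}$ stands for $x'$ in the $\beta$ case. Thus $\delta=\frac{c}{2q}\big((1-\lambda)\ep/2\big)^q$ works. The remaining assertions follow from the power type renorming in \cite{KOS}.
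\end{proof}

If $k$ is not prescribed, no auxiliary norm is needed. Define
\[ b_m(X)=\sup\ \inf_{n_1<\dots<n_m}\frac1m\|y_{n_1}+\dots+y_{n_m}\|, \]
the supremum being over weakly null sequences in the unit ball. The space has the \emph{uniform weak Banach--Saks property} if $\inf_mb_m(X)=0$. This is plainly an isomorphic invariant. Successive averages of $m$ terms of a weakly null sequence are again weakly null, which gives the familiar inequality $b_{lm}\leq b_lb_m$. Hence the property holds if and only if $b_k(X)<1$ for some $k\geq2$, that is, if and only if the given norm has $(A_k)$ for some $k$. Theorem \ref{fixed} therefore yields

\begin{thm}\label{some}
For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is isomorphic to a $k$-NUC space for some $k$.
\item[(b)] $X$ is isomorphic to a $k$-$\beta$ space for some $k$.
\item[(c)] $X$ is reflexive, $\Sz(X^*)\leq\omega$, and $X$ has the uniform weak Banach--Saks property.
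\end{enumerate}
\end{thm}

\noindent{\bf Remark.} The ordinary Banach--Saks property is not enough in (c). If $2\geq p_n\downarrow1$, the $\ell^2$-sum of the spaces $\ell^{p_n}$ is NUC and has the Banach--Saks property \cite{Pa}, but all its constants $b_m$ equal $1$.

\begin{cor}
A separable space $X$ is isomorphic to a $k$-NUC space for some $k$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is NUC and has nontrivial Rademacher type.
\item[(b)] For some closed subspace $Y$, both $Y$ and $X/Y$ satisfy the conditions of Theorem \ref{some}.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Spreading models of weakly null sequences are suppression $1$-unconditional. Thus, if $b_m(X)=1$ for all $m$, then $X$ contains the spaces $\ell^1_m$ uniformly and has trivial type.

(b) Reflexivity is a three-space property, and so is having Szlenk index at most $\omega$ \cite{BL}. Choose $m$ and $l$ with $b_m(X/Y)<1/4$ and $b_l(Y)<1/4$. A weakly null sequence in the unit ball of $X$ has successive $m$-term averages $z_j$ with $\|z_j-w_j\|<1/4$ for some $w_j\in Y$. We may assume that $w_j\to w$ weakly. Then $\|w\|\leq1/4$ and $\|w_j-w\|\leq3/2$, so some $l$-term average of $(w_j-w)$ has norm at most $3/8$. Hence $b_{lm}(X)\leq7/8$.
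\end{proof}

We turn to nonseparable spaces. As in \cite{KL}, a renorming will be excluded by applying its modulus many times to vectors whose original norms stay bounded below. The new point is that large index sets let us reuse all the earlier averages at each step.

Fix integers $k\geq2$ and $M\geq1$, and let $p=1/(16k)$. Define sets $\Gamma_M,\dots,\Gamma_1$ by downward induction, writing $\Gamma_{>m}=\bigcup_{m<j\leq M}\Gamma_j$. Let $C_m$ be the family of finite subsets of $\Gamma_{>m}$, and let $\nu_m$ be the least uncountable cardinal greater than $|C_m|$. Then $\Gamma_m$ consists of all transfinite sequences in $C_m$ of length less than $\nu_m$. We regard the sets $\Gamma_m$ as disjoint from each other and from $\{0\}$. For $\alpha,\beta\in\Gamma_m$, write $\alpha\prec\beta$ if $\alpha$ is a proper initial segment of $\beta$. In that case, let $\Delta(\alpha,\beta)=\Delta(\beta,\alpha)\in C_m$ be the term of $\beta$ which comes directly after $\alpha$. For all other pairs, let $\Delta(\alpha,\beta)=\emptyset$.

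From now on, limits in $n$ and $n'$ are taken along a fixed free ultrafilter on $\N$, and ``almost all'' refers to this ultrafilter. A statement holds for \emph{almost all pairs} if, for almost all $n$, it holds for almost all $n'$. Part (a) of the next lemma is a diagonal argument of the kind used to construct graphs of large chromatic number.

\begin{lem}\label{colour}
Let $1\leq m\leq M$.
\begin{enumerate}
\item[(a)] For every map $H:\Gamma_m\to C_m$, there are $W\in C_m$ and an infinite set $I\subseteq\Gamma_m$ such that $H(\alpha)=\Delta(\alpha,\beta)=W$ for all distinct $\alpha,\beta\in I$.
\item[(b)] Let $(\alpha_n)\subseteq\Gamma_m$. There are finite sets $K_n$ such that $\Delta(\alpha_n,\alpha_{n'})=K_n$ for almost all pairs.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define $c_\xi=H((c_\zeta)_{\zeta<\xi})$ for $\xi<\nu_m$. Some value $W$ is taken infinitely often. Let $I$ consist of the sequences $(c_\zeta)_{\zeta<\xi}$ for which $c_\xi=W$.

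(b) The relation $\alpha_{n'}\prec\alpha_n$ cannot hold for almost all pairs, since it would produce an infinite decreasing sequence of ordinals. Suppose that $\alpha_n\prec\alpha_{n'}$ for almost all pairs. For almost all $n$, there is then $n''$ such that $\alpha_n\prec\alpha_{n''}\prec\alpha_{n'}$ for almost all $n'$, and we take $K_n=\Delta(\alpha_n,\alpha_{n''})$. In the remaining case, take $K_n=\emptyset$.
\end{proof}

Call $W\subseteq\Gamma_{>0}$ \emph{admissible} if, for every $j$, we have $|W\cap\Gamma_j|\leq k$ and
\[ W\cap\Gamma_{>j}\subseteq\Delta(\alpha,\beta)\quad\text{for all distinct }\alpha,\beta\in W\cap\Gamma_j. \]
Subsets of admissible sets are admissible. Let $T$ be the tree of all sequences $\sigma$ of length $|\sigma|\leq M$ with $\sigma(j)\in\Gamma_j\cup\{0\}$. Let $\Omega$ be the set of its leaves, that is, the nodes of length $M$. If $\sigma$ has $d$ nonzero entries, put $\mu(\sigma)=p^d(1-p)^{|\sigma|-d}$. Let $T(\sigma,W)$ consist of $\sigma$ and all its extensions by entries from $W\cup\{0\}$. For $|\sigma|\leq l\leq M$,
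\begin{equation}\label{weight}
\sum_{\tau\in T(\sigma,W),\ |\tau|=l}\mu(\tau)=\mu(\sigma)\prod_{|\sigma|<j\leq l}\big(1-p+p|W\cap\Gamma_j|\big).
\end{equation}
If $S\subseteq T$ is finite and $\sigma\in S$, let $D(\sigma,S)$ be the set of nodes whose longest initial segment in $S$ is $\sigma$; it contains $\sigma$ itself. Suppose that a finite set $R_\sigma\subseteq D(\sigma,S)$ is given for each $\sigma\in S$, and let $S'$ be the union of these disjoint sets. Any node between $\sigma$ and a member of $D(\sigma,S)$ lies in $D(\sigma,S)$. Therefore
\begin{equation}\label{refine}
D(\tau,S')\supseteq D(\sigma,S)\cap D(\tau,R_\sigma)\qquad(\tau\in R_\sigma).
\end{equation}
For $u\in c_{00}(\Omega)$ and $A\subseteq T$, write $u[A]=\sum_{s\in A\cap\Omega}|u(s)|$. Define
\[ \|u\|_0^2=\sup\sum_{\sigma\in S}\frac{u[D(\sigma,S)\cap T(\sigma,W_\sigma)]^2}{\mu(\sigma)}, \]
where $S$ ranges over the finite subsets of $T$ and each $W_\sigma$ over the admissible sets. The supremum is attained, and $\|\cdot\|_0$ is a lattice norm with
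\begin{equation}\label{hilbert}
\|u\|_2\leq\|u\|_0\leq((k+1)/p)^{M/2}\|u\|_2.
\end{equation}
The essential feature of the next estimate is that it is independent of $k$ and $M$. Its proof transfers a norming set from one term of the sequence to another, a device also used in \cite{KL}.

\begin{prop}\label{pair}
If $(u_n)$ is a disjointly supported sequence in $c_{00}(\Omega)$ with $\|u_n\|_0\leq1$, then $\lim_n\lim_{n'}\|u_n+u_{n'}\|_0^2\leq7/2$.
\end{prop}

\begin{proof}
For each pair, choose $S(n,n')$ and $W_\sigma(n,n')$ attaining $\|u_n+u_{n'}\|_0$. Let $a_\sigma$ and $b_\sigma$ be the values of $u_n[\,\cdot\,]$ and $u_{n'}[\,\cdot\,]$ on the set attached to $\sigma$. Then
\[ \|u_n+u_{n'}\|_0^2\leq2+2\sum_\sigma a_\sigma b_\sigma/\mu(\sigma). \]
We first reduce to a fixed set of nodes. Put $c(\sigma)=\lim_n\sup_Wu_n[T(\sigma,W)]$, with $W$ admissible. Considering the nodes of each length separately, we see that $\sum_{\sigma\in T}c(\sigma)^2/\mu(\sigma)\leq M+1$. Given $\eta>0$, choose a finite set $P$ outside which this sum is less than $\eta^2$. For fixed $n$, only the finitely many initial segments of leaves in $\supp u_n$ can have $a_\sigma\neq0$. By the Cauchy--Schwarz inequality, $\sum_{\sigma\notin P}a_\sigma b_\sigma/\mu(\sigma)\leq\eta$ for almost all pairs. The set $S=S(n,n')\cap P$ is the same for almost all pairs, and replacing $S(n,n')$ by $S$ can only increase $a_\sigma$ and $b_\sigma$ for $\sigma\in S$. Make this replacement, and write $D_\sigma=D(\sigma,S)$. As $\eta$ is arbitrary, it suffices to prove that
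\begin{equation}\label{cross}
\lim_n\lim_{n'}\sum_{\sigma\in S}2a_\sigma b_\sigma/\mu(\sigma)\leq3/2.
\end{equation}

Fix $\sigma\in S$ and write $W(n,n')=W_\sigma(n,n')$. We may assume that this set lies in $\Gamma_{>|\sigma|}$. Let $W(n)$ be the set of points which belong to $W(n,n')$ for almost all $n'$. It has at most $kM$ elements, so it is contained in $W(n,n')$ for almost all $n'$ and is admissible. Put $V=W(n,n')\setminus W(n)$. For fixed $n$, any given finite set is disjoint from $V$ for almost all $n'$. In particular, for almost all pairs,
\[ a_\sigma=a_\sigma(n):=u_n[D_\sigma\cap T(\sigma,W(n))]. \]
For each $j$, the number $|W(n)\cap\Gamma_j|$ has one value for almost all $n$. Let $m$ be the least $j$ for which this value is at least $2$, and let $m=M+1$ if there is no such $j$.

\medskip
\noindent\underline{Claim}. The following hold for almost all pairs.
\begin{enumerate}
\item[(i)] Every leaf in $\supp u_{n'}\cap T(\sigma,W(n,n'))$ has an entry in $V$.
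\item[(ii)] $V\cap\Gamma_{>m}=\emptyset$.
\item[(iii)] If $j<m$ and $V\cap W(n')\cap\Gamma_j\neq\emptyset$, then $V\cap\Gamma_{>j}=\emptyset$.
\end{enumerate}
\medskip

The finite set $T(\sigma,W(n))$ misses $\supp u_{n'}$ for large $n'$, which gives (i). If $\alpha\neq\beta$ lie in $W(n)\cap\Gamma_m$, then $V\cap\Gamma_{>m}\subseteq\Delta(\alpha,\beta)$ by admissibility. The latter set is finite and depends only on $n$, so (ii) follows. In (iii), we need only consider those $j<m$ for which $W(n)\cap\Gamma_j$ is a singleton $\{\alpha_n\}$ for almost all $n$. If $\alpha_{n'}\in V$, then $\alpha_n$ and $\alpha_{n'}$ are distinct points of $W(n,n')$. Thus $V\cap\Gamma_{>j}\subseteq\Delta(\alpha_n,\alpha_{n'})=K_n$, with $K_n$ as in Lemma \ref{colour}(b). Since $V$ misses $K_n$ for almost all pairs, the claim is proved.

\medskip
Let $l$ be the largest index with $V\cap\Gamma_l\neq\emptyset$, so that $l\leq m$. Write $b_\sigma=b'_\sigma+b''_\sigma$, where $b'_\sigma$ is the contribution of the leaves having an entry from $V$ before position $l$. (If $V=\emptyset$, then $b_\sigma=0$, and we take $b'_\sigma=b''_\sigma=0$ and $R_\sigma=\emptyset$ below.) By (i), every leaf contributing to $b''_\sigma$ extends a node of
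\[ R_\sigma=\{\tau\in D_\sigma:\ |\tau|=l,\ \tau(l)\in V,\ \tau|_{l-1}\in T(\sigma,W(n))\}. \]
Since $l-1<m$, (\ref{weight}) gives $\sum_{\tau\in R_\sigma}\mu(\tau)\leq kp\,\mu(\sigma)=\mu(\sigma)/16$. By the Cauchy--Schwarz inequality,
\[ \frac{(b''_\sigma)^2}{\mu(\sigma)}\leq\frac1{16}\sum_{\tau\in R_\sigma}\frac{u_{n'}[D_\sigma\cap T(\tau,W(n,n'))]^2}{\mu(\tau)}. \]
Sum over $\sigma$ and use (\ref{refine}) to obtain
\begin{equation}\label{small}
\sum_{\sigma\in S}(b''_\sigma)^2/\mu(\sigma)\leq\|u_{n'}\|_0^2/16\leq1/16.
\end{equation}

Next let $Q_\sigma$ be the set of nodes of length $m-1$ in $D_\sigma\cap T(\sigma,W(n'))$. Their weights add up to at most $\mu(\sigma)$ by (\ref{weight}), so
\[ \frac{a_\sigma(n')^2}{\mu(\sigma)}\leq\sum_{\tau\in Q_\sigma}\frac{u_{n'}[D_\sigma\cap T(\tau,W(n'))]^2}{\mu(\tau)}. \]
A leaf contributing to $b'_\sigma$ has an entry from $V$ at a position $j$ with $|\sigma|<j<l\leq m$. By (iii), this entry is not in $W(n')$. Hence the leaf extends no node of $Q_\sigma$; in particular, $b'_\sigma=0$ if $\sigma\in Q_\sigma$. Apply (\ref{refine}) to the sets $Q_\sigma\cup\{\sigma\}$, attaching $W(n')$ to the nodes of $Q_\sigma$, and $W(n,n')$ to $\sigma$ when $\sigma\notin Q_\sigma$. This gives
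\begin{equation}\label{moved}
\sum_{\sigma\in S}\big(a_\sigma(n')^2+(b'_\sigma)^2\big)/\mu(\sigma)\leq\|u_{n'}\|_0^2\leq1.
\end{equation}
Finally, $2a_\sigma b_\sigma\leq a_\sigma(n)^2+(b'_\sigma)^2+2a_\sigma(n)b''_\sigma$, and $a_\sigma(n)$ and $a_\sigma(n')$ have the same limit. By (\ref{moved}), the first two terms contribute at most $1$ to the left side of (\ref{cross}). By (\ref{small}) and the Cauchy--Schwarz inequality, the last contributes at most $1/2$.
\end{proof}

To obtain near uniform convexity, we take the Calder\'on product \cite{C} of this norm with the $\ell^1$-norm. Let $X_{k,M}$ be the completion of $c_{00}(\Omega)$ under
\[ \|x\|^2=\inf\Big\{\sum_{s\in\supp x}\frac{x(s)^2}{u(s)}:\ \|u\|_0\leq1,\ u>0\text{ on }\supp x\Big\}. \]
This defines a lattice norm, because $x^2/u$ is jointly convex. With $\|u\|_2$ in place of $\|u\|_0$, the formula gives the norm of $\ell^{4/3}(\Omega)$. So $X_{k,M}$ is reflexive by (\ref{hilbert}). Let $\mathfrak X$ be the $\ell^2$-sum of the spaces $X_{k,M}$ over all $k\geq2$ and $M\geq1$.

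\begin{prop}\label{good}
The space $\mathfrak X$ is NUC of power type $2$ and has $(A_2)$.
\end{prop}

\begin{proof}
The inequality $\|x+y\|^2\geq\|x\|^2+\|y\|^2$ for disjoint vectors is immediate in each $X_{k,M}$, and it passes to the reflexive space $\mathfrak X$. By a gliding hump argument, the weak limit $x$ of an $\ep$-separated sequence in the unit ball satisfies $\|x\|^2\leq1-\ep^2/4$.

Let $(x_n)$ be a bounded disjoint sequence of finitely supported vectors in $X_{k,M}$. Choose $u_n\geq0$ with the same support as $x_n$, such that $\|u_n\|_0\leq1$ and $\sum x_n^2/u_n\leq\|x_n\|^2+1/n$. Use the normalization of $u_n+u_{n'}$ to estimate $\|x_n+x_{n'}\|$. Proposition \ref{pair} gives
\begin{equation}\label{fourteen}
\lim_n\lim_{n'}\|x_n+x_{n'}\|^2\leq\sqrt{14}\,\lim_n\|x_n\|^2.
\end{equation}
Now let $(x_n)$ be such a sequence in the unit ball of $\mathfrak X$. Denote its components in the summands by $x_n^i$, and put $t_i=\lim_n\|x_n^i\|$. Given $\eta>0$, choose a finite set $J$ with $\sum_{i\notin J}t_i^2<\eta^2$. Each $x_n$ has finitely many nonzero components, so $\lim_{n'}\sum_{i\notin J}\|x_n^i\|\,\|x_{n'}^i\|\leq\eta$. Use the triangle inequality for $i\notin J$ and (\ref{fourteen}) for $i\in J$. We get $\lim_n\lim_{n'}\|x_n+x_{n'}\|^2\leq\sqrt{14}+2\eta$. Since $\sqrt{14}<4$, another gliding hump argument yields $(A_2)$.
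\end{proof}

\begin{thm}\label{nonsep}
Every separable subspace of $\mathfrak X$ has an equivalent $2$-NUC norm of power type $2$. The space $\mathfrak X$ has no equivalent $k$-NUC or $k$-$\beta$ norm for any $k$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{good} and Theorem \ref{fixed}. For the second, it is enough to exclude $k$-NUC norms. Suppose that $\tn{\cdot}$ is one, with $a\|\cdot\|\leq\tn{\cdot}\leq\|\cdot\|$ for some $a>0$. Let $p=1/(16k)$, and let $\delta\in(0,1)$ correspond to $\ep=ap$. Choose $M$ with $(1-\delta)^{M-1}<ap$. We work in $X_{k,M}$.

For a finite set $U$ meeting every $\Gamma_j$, define $z_U\in c_{00}(\Omega)$ by
\[ z_U(s)=\prod_{j=1}^Mf_j(s(j)),\qquad f_j=(1-p)\chi_{\{0\}}+\frac{p}{|U\cap\Gamma_j|}\chi_{U\cap\Gamma_j}. \]
Its coordinates add up to $1$. Suppose that $U=\{\alpha_1,\dots,\alpha_m\}\cup W$, where $m\geq1$, $\alpha_j\in\Gamma_j$, and $W\subseteq\Gamma_{>m}$ is admissible. Let $y$ be the restriction of $z_U$ to the leaves with $s(m)=\alpha_m$. Then
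\begin{equation}\label{large}
\|z_U\|\geq\|y\|\geq p.
\end{equation}
Indeed, let $S$ be the set of nodes of length $m$ in $T(\emptyset,U)$ which end in $\alpha_m$. Their weights add up to $p$, and the sets $T(\sigma,W)$, $\sigma\in S$, cover $\supp y$. Thus $u[\supp y]\leq\sqrt p\leq1$ whenever $\|u\|_0\leq1$. If also $u>0$ on $\supp y$, then $p^2=(\sum y)^2\leq\sum y^2/u$, which proves (\ref{large}).

\medskip
\noindent\underline{Claim}. Let $1\leq m\leq M$ and $A=\{\alpha_1,\dots,\alpha_m\}$ with $\alpha_j\in\Gamma_j$. There is an admissible set $W\subseteq\Gamma_{>m}$, meeting every $\Gamma_j$ with $j>m$, such that $\tn{z_{A\cup W}}\leq(1-\delta)^{M-m}$.
\medskip

For $m=M$, take $W=\emptyset$. The vector $z_A$ gives mass at most $\mu(\sigma)$ to the leaves extending any node $\sigma$. For a given $S$, the sets $D(\sigma,S)$ are disjoint, and so $\|z_A\|_0^2\leq z_A[\Omega]=1$. Taking $u=z_A$ shows that $\|z_A\|\leq1$.

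Assume the claim for some $m\geq2$, and fix $A=\{\alpha_1,\dots,\alpha_{m-1}\}$. For $\alpha\in\Gamma_m$, let $H(\alpha)$ be a set which the claim provides for $A\cup\{\alpha\}$. Take $I$ and $W$ from Lemma \ref{colour}(a). The vectors
\[ (1-\delta)^{m-M}z_{A\cup\{\alpha\}\cup W},\qquad\alpha\in I, \]
lie in the unit ball of $\tn{\cdot}$. They are $ap$-separated in this norm by (\ref{large}), because all but the one indexed by $\alpha$ vanish on the leaves with $s(m)=\alpha$. Hence their average over some $k$-element set $F\subseteq I$ has norm at most $1-\delta$. This average is $(1-\delta)^{m-M}z_{A\cup F\cup W}$. Since $\Delta(\alpha,\beta)=W$ for distinct $\alpha,\beta\in F$, the set $F\cup W$ is admissible. This proves the claim for $m-1$.

\medskip
For $m=1$, the claim and (\ref{large}) give $ap\leq(1-\delta)^{M-1}$, contrary to the choice of $M$.
\end{proof}

\noindent{\bf Remark.} In Theorem \ref{nonsep}, $2$-NUC cannot be strengthened to $1$-$\beta$. By \cite[Proposition 3.1 and Theorem 4.2]{DKLR}, a space whose separable subspaces all have equivalent norms with $(\beta)$ has such a norm itself.

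\medskip
The space $\mathfrak X$ has density $\beth_\omega$, and the argument uses a larger cardinal at each averaging step. This suggests a last question.

\medskip
\noindent{\bf Problem.} Does Theorem \ref{some} hold for spaces of density $\aleph_1$? What is the least density at which it fails?

\end{document}
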